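\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\inv}{^{-1}}
\newcommand{\tto}{\buildrel * \over \rightarrow }
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ovr}[1]{\overline{ #1 }}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Subgroups of Word Hyperbolic Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Duncan and Gilman~\cite{DG} call a semigroup word hyperbolic if its
multiplication table, written in terms of a regular language of
representatives, is context--free. Building on~\cite{Gi}, they prove that a
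group has this property exactly when it is hyperbolic in the sense of Gromov.
Fountain and Kambites~\cite{FK} extend the equivalence to completely simple
semigroups. In general a subgroup is harder to reach, because the letters
which spell its elements need not belong to it. Indeed Nyberg-Brodda~\cite{NB1}
has found a word hyperbolic monoid none of whose maximal subgroups is finitely
generated.

We determine all the groups which occur. A group is a maximal subgroup of a
word hyperbolic semigroup if and only if it is hyperbolic, or it is countable
and acts on a tree with finite vertex stabilizers and finitely many orbits of
vertices (Theorem~\ref{main}). In particular finitely generated maximal
subgroups are hyperbolic, and the others are virtually free. The theorem of
Duncan and Gilman is the case in which the subgroup is the whole semigroup. The
proof shows that a finitely generated group is hyperbolic as soon as its table
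is context--free for some naming of its elements by words, whether or not the
letters stand for generators.

We also settle two closure problems. Adjoining an identity preserves word
hyperbolicity, which answers \cite[Question~1]{DG}. Nyberg-Brodda~\cite{NB2}
proves closure under free products subject to extra hypotheses. His hypothesis
turns out to be automatic for semigroup free products, while for monoid free
products closure fails in general.

\section{Background}

This section fixes notation and states the known results used later. Our
general references are~\cite{Be} for languages, \cite{CP} for semigroups,
and~\cite{Se} for trees.

\subsection{Languages}\label{languages}

Alphabets are finite unless otherwise stated, $\e$ is the empty word, $w^r$ is
the reverse of $w$, and $\#$ is a symbol outside the alphabet $\Si$.
Derivation in a grammar is written $\tto$. A context--free language without
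$\e$ has a grammar in Chomsky normal form, with productions $X\to YZ$ and
$X\to a$. We always discard nonterminals which take part in no derivation of a
word.

Regular and context--free languages are closed under finite union, reversal,
intersection with regular languages, and rational transductions.
Context--free languages are closed under substitution of context--free
languages for letters. Finitely many regular languages over $\Si$ can always
be expressed as unions of fibers of one homomorphism from $\Si^*$ to a finite
monoid.

\begin{theorem}[{\cite[Theorem~2.2]{BJW}}]\label{ancestors}
Suppose we are given rewriting rules $w\to x$ with $x\in\Si\cup\set\e$ and
$\abs w>\abs x$, and that for each $x$ the corresponding words $w$ form a
context--free language. Then the words which can be rewritten into a given
context--free language form a context--free language.
\end{theorem}

\subsection{Semigroups}\label{semigroups}

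Let $w\mapsto\ovr w$ be a homomorphism from $\Si^+$ onto a semigroup $S$. A
hyperbolic structure consists of a regular language $R\subset\Si^+$ mapping
onto $S$ together with its table
$T=\set{u\#v\#w^r\mid u,v,w\in R,\ \ovr u\,\ovr v=\ovr w}$, which is required
to be context--free. A word of $R$ is minimal if no shorter word of $R$ has
the same image. The semigroup is word hyperbolic if it has a hyperbolic
structure. For monoids one may use $\Si^*$ instead of $\Si^+$, and hyperbolic
groups are word hyperbolic \cite[Theorem~3.5 and Corollary~4.3]{DG}. If the
word problem $\set{u\#v^r\mid \ovr u=\ovr v}$ is context--free, then $S$ is
word hyperbolic, with $R$ the set of all words \cite[Theorem~4.1]{BCP}.

Two elements lie in the same $\mathcal H$--class if they generate the same
left ideal and the same right ideal. Given an $\mathcal H$--class $H$ and
$h\in H$, define $x\circ y=ty$ for $x,y\in H$, where $t$ is any element of
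$S$, or a formal identity, with $th=x$. This makes $H$ a group isomorphic to
the Sch\"utzenberger group of $H$ \cite[Section~2.4]{CP}. The maximal subgroups
of $S$ are the $\mathcal H$--classes containing an idempotent $h$, and for
them $x\circ y=xy$. Every subgroup lies in a maximal one.

\subsection{Groups and Trees}

We recognize hyperbolic groups by a criterion of Bowditch.

\begin{theorem}[{\cite[Proposition~3.1]{Bo2}}]\label{guess}
Suppose each pair of vertices $x,y$ of a connected graph is contained in a
connected subgraph $\Lambda(x,y)$. Assume there is a constant $h$ such that
$\Lambda(x,y)$ always lies in the $h$--neighborhood of
$\Lambda(x,z)\cup\Lambda(z,y)$, and has diameter at most $h$ when $x$ and $y$
are equal or adjacent. Then the graph is hyperbolic.
\end{theorem}

Trees are simplicial and need not be locally finite. \emph{Actions on trees
are allowed to invert edges.} A group is finitely generated and virtually free
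if and only if it acts on a tree with finite vertex stabilizers and finitely
many orbits of edges~\cite{KPS,Se}. Such groups are hyperbolic, have finitely
many conjugacy classes of finite subgroups, and form a class closed under HNN
extension along finite subgroups. A finitely generated group is virtually free
if and only if the words representing $1$ form a context--free
language~\cite{MS,Du}.

\begin{lemma}\label{blowup}
A group acts on a tree with finite vertex stabilizers and finitely many orbits
of vertices if and only if it acts on a tree with one orbit of vertices,
finitely generated virtually free vertex stabilizers, and finite edge
stabilizers.
\end{lemma}

\begin{proof}
Given an action of the first kind, choose a subtree containing exactly one
vertex from each orbit. Its translates form a forest whose components are
permuted transitively. The stabilizer of a component acts on it with finite
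vertex stabilizers and finitely many orbits of edges. Collapse each component
to a point.

Given an action of the second kind, let $K$ stabilize the vertex $o$. Let $K$
act without inversions on a tree $\mathcal T$, with finite stabilizers and
finite quotient. Replace each vertex $go$ by a copy $g\mathcal T$. From each
orbit of oriented edges choose one starting at $o$, attach its initial end to
a vertex of $\mathcal T$ fixed by its finite stabilizer, and extend
equivariantly.
\end{proof}

\section{Definitions and Initial Results}

\begin{definition}
A coding of a group $G$ is a surjective map $\pi:L\to G$ defined on a language
$L\subset\Si^+$. It is context--free if its table
$\set{u\#v\#w^r\mid u,v,w\in L,\ \pi(u)\pi(v)=\pi(w)}$ is context--free.
\end{definition}

We do not require $L$ to be regular or $\pi$ to come from a homomorphism. The
corresponding relaxation in the definition of automatic groups produces a much
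larger class of finitely generated groups~\cite{KKM}. Here it produces no new
finitely generated group.

\begin{theorem}\label{main}
The following conditions on a group $G$ are equivalent.
\begin{enumerate}
\item\label{m1} $G$ is the group of units of a word hyperbolic monoid.
\item\label{m2} $G$ is a maximal subgroup of a word hyperbolic semigroup.
\item\label{m3} $G$ is a Sch\"utzenberger group of a word hyperbolic semigroup.
\item\label{m4} $G$ has a context--free coding.
\item\label{m5} $G$ is hyperbolic, or $G$ is countable and acts on a tree with
finite vertex stabilizers and finitely many orbits of vertices.
\end{enumerate}
If $G$ is finitely generated, they hold exactly when $G$ is hyperbolic.
\end{theorem}

Clearly (\ref{m1}) implies (\ref{m2}), and (\ref{m2}) implies (\ref{m3}). We
obtain (\ref{m4}) in this section and finish the proof in
Section~\ref{wordproblems}. Throughout we use the device from~\cite{Gi,DG} of
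replacing a subword by a shortest word derivable from the same nonterminal.

Call a relation $\rho\subset\Si^*\times\Si^*$ context--free if
$\set{u\#w^r\mid(u,w)\in\rho}$ is. Its range is the set of its second
coordinates.

\begin{lemma}\label{relations}
Let $\rho$ be a context--free relation.
\begin{enumerate}
\item\label{r1} There is a rational relation $\rho_0\subset\rho$ whose range
contains every word $w$ which, for some $u$, is a shortest word with
$(u,w)\in\rho$.
\item\label{r2} There is a relation $\rho_1\subset\rho$ with the same range as
$\rho$ such that for every context--free $E\subset\Si^*\#\Si^*$ the language
\[
\set{w\#z\mid (u,w)\in\rho_1\text{ and }u\#z\in E\text{ for some }u}
\]
is context--free.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a grammar in Chomsky normal form, and follow a derivation from the start
symbol to $\#$. Each step but the last leaves a nonterminal behind, on the
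left or on the right. These nonterminals can be read off by a finite automaton
whose states are the nonterminals on the way to $\#$. Hence there are an
alphabet $\Omega$, a rational relation $\sigma\subset\Omega^*\times\Omega^*$,
and a substitution $\phi$ of non--empty context--free languages for the
letters of $\Omega$ with
\[
\rho=\bigcup_{(\alpha,\beta)\in\sigma}\phi(\alpha)\times\phi(\beta).
\]
Here $\Omega$ has a letter for each nonterminal left behind on the left, and
another for each one left behind on the right; for the latter $\phi$ gives the
reverse of the language derived. Let $\phi_0$ be the finite substitution
assigning to each letter $X$ the shortest words of $\phi(X)$, and put
\[
\rho_0=\bigcup_{(\alpha,\beta)\in\sigma}\phi_0(\alpha)\times\phi_0(\beta),
\qquad
\rho_1=\bigcup_{(\alpha,\beta)\in\sigma}\phi_0(\alpha)\times\phi(\beta).
\]
The first relation is rational. If $(u,w)\in\phi(\alpha)\times\phi(\beta)$ is
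as in (\ref{r1}), then $w$ is shortest in $\phi(\beta)$, so
$w\in\phi_0(\beta)$. The language in (\ref{r2}) is obtained from $E$ by the
rational transduction which replaces $u\in\phi_0(\alpha)$ by $\beta$ for
$(\alpha,\beta)\in\sigma$, followed by the substitution $\phi$.
\end{proof}

\begin{theorem}\label{schutz}
Every Sch\"utzenberger group of a word hyperbolic semigroup has a
context--free coding.
\end{theorem}

\begin{proof}
Let $R,T$ be a hyperbolic structure for $S$, and let $h$ belong to the
$\mathcal H$--class $H$. We may assume $\abs H>1$. Then $x\in Sy\cap yS$ for
all $x,y\in H$, including $x=y$. Fixing one entry of $T$ to be a word for $h$,
and reversing if necessary, shows that the four relations
\begin{gather*}
\set{(t,w)\mid \ovr t h=\ovr w},\qquad \set{(t,w)\mid h\ovr t=\ovr w},\\
\set{(t,w^r)\mid \ovr t\,\ovr w=h},\qquad \set{(t^r,w)\mid \ovr w\,\ovr t=h},
\end{gather*}
where $t,w\in R$, are context--free. They remain so when $w$ is confined to a
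regular language.

Apply Lemma~\ref{relations}(\ref{r1}) to the first relation. We get a rational
subrelation $\rho_0$ whose range $L_1$ is regular, maps into $Sh$, and
contains the minimal words for all elements of $H$. The second relation gives
a language $L_2$ with the same properties for $hS$.

Now use the third relation with $w$ confined to $L_2$. Let $x\in H$, and choose
$s,t\in S$ with $sh=x$ and $tx=h$. Since $stx=x$, we have $sty=y$ for every
$y\in hS=xS$. So if $y\in hS$ and $ty=h$, then $y=sh=x$. Thus a minimal word
for $x$ is a shortest word $w\in L_2$ with $t\ovr w=h$. The lemma supplies a
regular $L_3\subset L_2$ which contains the minimal words for $H$ and all of
whose words satisfy $h\in S\ovr w$. Symmetrically there is a regular
$L_4\subset L_1$ which contains those minimal words and all of whose words
satisfy $h\in\ovr wS$. The image of $L=L_3\cap L_4$ is exactly $H$.

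Every $u\in L$ is in the range of $\rho_0$. Hence for $u,v,w\in L$ we have
$\ovr u\circ\ovr v=\ovr w$ if and only if $t\#v\#w^r\in T$ for some $t$ with
$(t,u)\in\rho_0$. The table of the coding $L\to(H,\circ)$ is therefore the
image of $T$ under a rational transduction.
\end{proof}

The other half of Lemma~\ref{relations} deals with identities. Write $S^I$ for
$S$ with a new identity adjoined. Duncan and Gilman reduce their question about
$S^I$ to the first assertion below. That assertion was known for structures
with unique representatives~\cite{DG} and, by an argument of Kambites, when
every element is fixed by some right multiplication~\cite{NB2}.

\begin{theorem}\label{identity}
For every hyperbolic structure $R,T$ on a semigroup $S$, the language
$\set{w\#z^r\mid w,z\in R,\ \ovr w=\ovr z}$ is context--free. Consequently
$S^I$ is word hyperbolic, and the semigroup free product of any two word
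hyperbolic semigroups is word hyperbolic.
\end{theorem}

\begin{proof}
For $a\in\Si$ the relation
$\rho=\set{(u,w)\in R\times R\mid\ovr u\,\ovr a=\ovr w}$ is context--free, as
we see by fixing the middle entry of $T$. Apply
Lemma~\ref{relations}(\ref{r2}) with $E=\set{u\#z^r\mid(u,z)\in\rho}$. The
resulting language is $\set{w\#z^r\mid w,z\in R,\ \ovr w=\ovr z\in S\ovr a}$.
An element lying in none of the sets $S\ovr a$ is represented only by letters,
and such elements account for finitely many pairs. This proves the first
assertion.

The table of $R\cup\set\e$ for $S^I$ consists of $T$, the word $\#\#$, and the
words $w\#\#z^r$ and $\#w\#z^r$ with $w,z\in R$ and $\ovr w=\ovr z$. So it is
context--free. In~\cite{NB2} a semigroup with this property is called
$1$--extendable, and \cite[Theorem~A]{NB2} states that the free product of two
$1$--extendable word hyperbolic semigroups is word hyperbolic.
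\end{proof}

\section{Geometry}\label{geometry}

Fix a context--free coding $\pi:L\to G$ with table $T$. Since $G$ is
countable, it has a left invariant metric $d$ with finite balls. Let $B_r(X)$
be the set of points within distance $r$ of $X$.

A word of $L$ does not trace a path in $G$, for its prefixes have no values.
Our first task is to give values to some of them. Let $\Si\inv$ be a disjoint
alphabet of formal inverses, and extend $\pi$ to $L\inv$ by
$\pi(w\inv)=\pi(w)\inv$.

For each $g\in G$ choose a shortest $w_g\in L$ with $\pi(w_g)=g$. The side
$[x,y]$ is the word $w_{x\inv y}$, regarded as running from $x$ to $y$. Read
from $y$ to $x$, it is the inverse word. A cut is a factorization of a side
into two words, possibly empty; the cuts are ordered from one end to the other.
The triangle $(x,y,z)$ has sides $[x,y]$, $[y,z]$ and $[x,z]$. Its three
vertices are treated as distinct even when they coincide in $G$.

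\begin{definition}
A splitting is a pair $(P,Q)$ of non--empty subsets of
$(\Si\cup\Si\inv)^*\times G$ such that for $(p,g)\in P$ and $(q,h)\in Q$ the
words $pq$ all lie in $L$ or all lie in $L\inv$, and $\pi(pq)=gh$.

Let $\cS$ be a set of splittings, and let a side read from $x$ to $y$ have the
cut $pq$. If $(p,g)\in P$ and $(q,h)\in Q$ for some $(P,Q)\in\cS$, then the
point $xg=yh\inv$ is an $\cS$--mark at that cut.
\end{definition}

By cancellation, in a given splitting $p$ determines $g$ and $q$ determines
$h$. Inverting all entries and exchanging $P$ with $Q$ gives another splitting.
Our sets $\cS$ are always taken to be closed under this operation, so marks do
not depend on the direction in which a side is read.

\begin{definition}
A link is a pair $(C,D)$, where $C$ is a set of pairs of words and $D$ a set of
triples, such that $\pi(pq)\pi(t)=\pi(p'q')$ whenever $(p,p')\in C$ and
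$(q,t,q')\in D$. The words $pq$ must all lie in $L$ or all in $L\inv$, and
likewise the words $t$ and the words $p'q'$.
\end{definition}

\begin{lemma}\label{tripod}
There are a finite set $\cS_0$ of splittings and a finite set of links such
that every triangle has a point $m\in G$, its center, and a central cut on each
side, with the following properties.
\begin{enumerate}
\item\label{t1} $m$ is an $\cS_0$--mark at each of the three central cuts.
\item\label{t2} Let $s,s'$ be the sides at a vertex, read from that vertex, and
let $t$ be the third side, read from the end of $s$ to the end of $s'$. For
each cut $s=pq$ not beyond the central cut, there are a cut $s'=p'q'$ not
beyond the central cut and one of the links $(C,D)$ with $(p,p')\in C$ and
$(q,t,q')\in D$.
\end{enumerate}
Moreover for each $(P,Q)\in\cS_0$ the words occurring in $P$ form a regular
language.
\end{lemma}

\begin{proof}
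Take a grammar for $T$ in Chomsky normal form with start symbol $S$. All words
derived from a given nonterminal contain the same number of $\#$'s, which we
call its weight. Consider a derivation of $u\#v\#w^r$, where $u,v,w$ are the
sides of a triangle. A nonterminal of weight $0$ derives a subword of one of
$u,v,w^r$. Replacing this subword by another word derived from the same
nonterminal leaves two entries unchanged, and so leaves the value of the third
unchanged. Since sides are shortest words, the subword is a shortest word
derivable from that nonterminal.

Substitute these finitely many shortest words for the nonterminals of weight
$0$, and introduce new nonterminals so that letters are produced one at a time.
The new grammar generates a subset of $T$ containing the words of all
triangles. Its productions have the forms $X\to aY$, $X\to Ya$, $X\to\#$, and
$X\to YZ$, where $a\in\Si$, and in the last case $X$ has weight $2$ and $Y,Z$
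have weight $1$. Fix a derivation for each triangle $(x,y,z)$. It has the form
\[
S\tto u_1Xw_1^r,\qquad X\to YZ,\qquad Y\tto u_2\#v_1,\qquad Z\tto v_2\#w_2^r.
\]
The central cuts are $u=u_1u_2$, $v=v_1v_2$ and $w=w_1w_2$.

Fix a production $X\to YZ$. Let $i=(u_1,w_1)$, $j=(u_2,v_1)$ and $k=(v_2,w_2)$
range independently over all pairs admitting derivations as displayed. Write
$F(i,j)$, $F'(j,k)$ and $F''(i,k)$ for the values of $u_1u_2$, $v_1v_2$ and
$w_1w_2$. Then $F(i,j)F'(j,k)=F''(i,k)$ for all $i,j,k$. Choose $i_0,j_0$ and
define
\[
\alpha(i)=F(i,j_0),\qquad \beta(j)=F(i_0,j_0)\inv F(i_0,j),\qquad
\gamma(k)=F'(j_0,k).
\]
Setting $j=j_0$, then $i=i_0$, and then using the general identity, we find
\[
F''(i,k)=\alpha(i)\gamma(k),\qquad F'(j,k)=\beta(j)\inv\gamma(k),\qquad
F(i,j)=\alpha(i)\beta(j).
\]
These equations give three splittings. For instance the first gives
$P=\set{(w_1,\alpha(i))}$ and $Q=\set{(w_2,\gamma(k))}$. Let $\cS_0$ consist of
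these splittings and their inverses, for all productions $X\to YZ$. Then
(\ref{t1}) holds with $m=x\alpha(i)$. The pairs $i$, $j$ and $k$ are produced
by linear grammars, so each of $u_1,u_2,v_1,v_2,w_1,w_2$ ranges over a regular
language.

For nonterminals $X$ of weight $2$ and $Y$ of weight $1$ define three links by
the following conditions.
\[
\begin{array}{l@{\qquad}l}
(p,p')\in C & (q,t,q')\in D\\[3pt]
S\tto pXp'^{\,r} & X\tto q\#t\#q'^{\,r}\\
Y\tto p\inv\#p' & S\tto q\inv Yq'\#t^r\\
Y\tto p\inv\#(p'^{\,-1})^r & S\tto t\inv\#q\inv Y(q'^{\,-1})^r
\end{array}
\]
In each row the two derivations combine to give a word of $T$, and the equation
expressed by that word is equivalent to $\pi(pq)\pi(t)=\pi(p'q')$. Include also
the links obtained by exchanging primed and unprimed entries and inverting $t$.
The three rows serve for the vertices $x$, $y$ and $z$ respectively. Since
letters are produced one at a time, every cut between a vertex and a central
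cut appears at some stage of the derivation. This proves (\ref{t2}).
\end{proof}

From now on ``between'' includes the two extremes.

\begin{lemma}\label{transport}
For each finite set $\cS$ of splittings there are a finite set $\cS'$ of
splittings and a non--decreasing function $f_\cS$ such that in every triangle
the following hold.
\begin{enumerate}
\item\label{tr1} An $\cS$--mark at a cut between a vertex and a central cut is
an $\cS'$--mark on the other side at that vertex.
\item\label{tr2} If a vertex is within $r$ of an $\cS$--mark on the opposite
side, then it is within $f_\cS(r)$ of the center.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(P,Q)\in\cS$ and each of the links $(C,D)$ put
\begin{align*}
P'&=\set{(p',g)\mid (p,g)\in P\text{ and }(p,p')\in C\text{ for some }p},\\
Q'&=\set{(q',h\pi(t))\mid (q,h)\in Q\text{ and }(q,t,q')\in D\text{ for some }q}.
\end{align*}
Since $\pi(p'q')=\pi(pq)\pi(t)=g\cdot h\pi(t)$, this is a splitting if both
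sets are non--empty. Let $\cS'$ consist of these splittings and their inverses.
Lemma~\ref{tripod}(\ref{t2}) gives (\ref{tr1}).

Let the vertex $y$ be within $r$ of an $\cS$--mark $c$ on the opposite side.
The cut of $c$ lies between the central cut and one end $x$ of that side. By
the argument just given, the side read from $x$ to $y$ has a cut $p'q'$, not
beyond the central cut, at which $c$ is a mark for some $(P',Q')\in\cS'$. Thus
$(q',c\inv y)\in Q'$. No shorter word $q$ has $(q,c\inv y)\in Q'$, for
otherwise $p'q$ would be a shorter word with the same value as the side. There
are finitely many choices of $Q'$ and of $c\inv y\in B_r(1)$. Hence $\abs{q'}$
is bounded in terms of $r$.

If $p''q''$ is the central cut of this side, then $q''$ is a suffix of $q'$,
and $(q'',m\inv y)\in Q''$ for some $(P'',Q'')\in\cS_0$. As $q''$ and $Q''$
determine $m\inv y$, this element lies in a finite set depending only on $r$
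and $\cS$.
\end{proof}

Passing a mark around a triangle enlarges the set of splittings, but
part~(\ref{tr2}) lets us return to $\cS_0$ at bounded cost. Let $M(x,y)$ be the
set of $\cS_0$--marks on $[x,y]$, and define the interval
\[
I(x,y)=M(x,y)\cup M(y,x)\cup\set{x,y}.
\]
Intervals are finite, $I(x,y)=I(y,x)$, and $I(gx,gy)=gI(x,y)$. The center of a
triangle lies in all three intervals joining its vertices.

\begin{theorem}\label{thin}
There are a constant $\delta$ and a non--decreasing function $f$ such that in
every triangle with vertices $x,y,z$, in any order, the following hold.
\begin{enumerate}
\item\label{i1} An $\cS_0$--mark on the side joining $x$ and $y$, at a cut
between $x$ and the central cut, lies in $B_\delta(I(x,z))$.
\item\label{i2} $I(x,y)\subset B_\delta(I(x,z)\cup I(z,y))$.
\item\label{i3} If $z\in B_r(I(x,y))$, then $z$ is within $f(r)$ of the center.
\end{enumerate}
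\end{theorem}

\begin{proof}
Let $c$ be an $\cS_0'$--mark on a side $[x,y]$. By
Lemma~\ref{transport}(\ref{tr2}) it is within $\delta_0=f_{\cS_0'}(0)$ of the
center of $(x,c,y)$, which belongs to $M(x,y)$. Together with
Lemma~\ref{transport}(\ref{tr1}) this proves (\ref{i1}) for any
$\delta\ge\delta_0$. It also shows that every $\cS_0$--mark on a side of a
triangle is within $\delta_0$ of an $\cS_0$--mark on one of the other two
sides.

Choose $\delta_1$ with $M(1,1)\subset B_{\delta_1}(1)$. The centers of
$(x,x,y)$ and $(x,y,y)$ show that $x,y\in B_{\delta_1}(M(x,y))$. The triangle
$(x,y,x)$ shows that $M(y,x)\subset B_{\delta_0}(M(x,y)\cup M(x,x))$. Hence
$I(x,y)\subset B_{\delta_0+2\delta_1}(M(x,y))$ for all $x,y$. Now (\ref{i2})
and (\ref{i3}) follow with $\delta=2\delta_0+2\delta_1$ and
$f(r)=f_{\cS_0}(r+\delta)$.
\end{proof}

\begin{lemma}\label{between}
Intervals have the following properties.
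\begin{enumerate}
\item\label{b1} If $x\in B_r(I(y,z))$ and $y\in B_r(I(x,z))$, then
$d(x,y)\le 2f(r)$.
\item\label{b2} If $c\in B_r(I(x,y))$, and $e$ is within $r$ of both $I(x,c)$
and $I(y,c)$, then $d(c,e)\le 2f(r+\delta)$.
\item\label{b3} If $c\in I(x,y)$, then every point of $I(x,c)$ is within
$\max(\delta,2f(2\delta))$ of $I(x,y)$.
\item\label{b4} If $c$ and $e$ are both within $r$ of each of $I(x,y)$,
$I(y,z)$ and $I(x,z)$, then $d(c,e)\le 2f(r+2\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{b1}) both points are within $f(r)$ of the center of $(x,y,z)$. In
(\ref{b2}) the point $c$ is within $r+\delta$ of $I(x,e)$ or of $I(y,e)$, and
(\ref{b1}) applies. For (\ref{b3}), a point of $I(x,c)$ is within $\delta$ of
$I(x,y)$ or of $I(y,c)$; in the second case use (\ref{b2}) with $r=\delta$. In
(\ref{b4}), three applications of Theorem~\ref{thin}(\ref{i2}) put $e$ within
$r+\delta$ of at least two of $I(x,c)$, $I(y,c)$, $I(z,c)$. Now use (\ref{b2}).
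\end{proof}

Choose $r_0\ge\max(2\delta,2f(2\delta))$. If $G$ is finitely generated, take
$r_0$ so large that $B_{r_0}(1)$ generates $G$. Let $A$ be the finite set
consisting of the points of the intervals $I(1,s)$, $s\in B_{r_0}(1)$, together
with their inverses. Let $K$ be the subgroup generated by $A$. Points at
distance at most $r_0$ lie in the same left coset of $K$, and $K=G$ if $G$ is
finitely generated.

\begin{theorem}\label{K}
If $xK=yK$, then $I(x,y)\subset xK$. The group $K$ is hyperbolic.
\end{theorem}

\begin{proof}
If $a\in I(1,s)$ with $s\in B_{r_0}(1)$, then $I(1,a)\subset K$ by
Lemma~\ref{between}(\ref{b3}), and so $I(1,a\inv)=a\inv I(1,a)\subset K$. Since
$I(1,ka)\subset B_\delta(I(1,k)\cup kI(1,a))$, induction on length gives
$I(1,k)\subset K$ for all $k\in K$. The first assertion follows by translation.

The word metric of $K$ and the restriction of $d$ are left invariant with
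finite balls, so a uniform bound in either gives a uniform bound in the other.
Fix $x,y\in K$. For $z\in K$ let $\mu(z)\in I(x,y)$ be the center of $(x,z,y)$.
Choose $r$ so that $I(1,a)\subset B_r(1)$ for all $a\in A$. By
Theorem~\ref{thin}(\ref{i2}), $\mu(za)$ is within $r+\delta$ of each of
$I(x,y)$, $I(x,z)$ and $I(z,y)$. By Lemma~\ref{between}(\ref{b4}) the distance
from $\mu(z)$ to $\mu(za)$ is bounded independently of $x,y,z$. Also
$d(z,\mu(z))\le f(0)$ when $z\in I(x,y)$. Applying $\mu$ to paths in the Cayley
graph of $K$, we see that any two points of $I(x,y)$ are joined by a sequence
in $I(x,y)$ with uniformly bounded steps.

Consequently there is a constant $h$ such that the $h$--neighborhood
$\Lambda(x,y)$ of $I(x,y)$ in this Cayley graph is always connected. These
subgraphs satisfy the hypotheses of Theorem~\ref{guess}, with a larger
constant, by Theorem~\ref{thin}(\ref{i2}) and the choice of $r$.
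\end{proof}

Modulo $K$ the error terms disappear, and intervals satisfy the axioms for a
median pretree in the sense of~\cite{Bo1}. We include the short argument which
turns them into a tree.

\begin{lemma}\label{tree}
There is a $G$--invariant tree with vertex set $G/K$ in which the vertices of
the geodesic from $xK$ to $yK$ are precisely the cosets meeting $I(x,y)$.
\end{lemma}

\begin{proof}
Let $J(xK,yK)$ be the finite set of cosets meeting $I(x,y)$.
Theorems~\ref{thin}(\ref{i2}) and~\ref{K} show that it depends only on the two
cosets, and that
\begin{equation}\label{exact}
J(X,X)=\set X,\qquad J(X,Y)\subset J(X,Z)\cup J(Z,Y).
\end{equation}
Centers show that $J(X,Y)\cap J(Y,Z)\cap J(X,Z)$ is never empty. By
Lemma~\ref{between}(\ref{b3}), $Z\in J(X,Y)$ implies $J(X,Z)\subset J(X,Y)$.

We claim that $Y\in J(X,Z)$ and $X\in J(Y,Z)$ imply $X=Y$. Choose $x\in X$ and
$z\in Z$, then $y\in Y\cap I(x,z)$, and then $x'\in X\cap I(y,z)$. The point
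$y$ is within $\delta$ of $I(x,x')\subset X$ or of $I(x',z)$. In the latter
case $d(x',y)\le2f(\delta)$ by Lemma~\ref{between}(\ref{b1}). Either way
$y\in X$.

Join distinct cosets $X,Y$ by an edge when $J(X,Y)=\set{X,Y}$. If $J(X,Y)$
contains a third coset $Z$, then by the claim $J(X,Z)$ and $J(Z,Y)$ are proper
subsets of $J(X,Y)$. By induction any two cosets $X,Y$ are joined by a path
inside $J(X,Y)$. By (\ref{exact}) every path from $X$ to $Y$ contains $J(X,Y)$.
It remains to exclude a circuit $X_0,X_1,\dots,X_n=X_0$ with $n\ge3$ distinct
vertices. As $J(X_0,X_1)\cap J(X_1,X_2)=\set{X_1}$, we would have
$X_1\in J(X_0,X_2)$. But the path $X_2,\dots,X_n$ avoids $X_1$.
\end{proof}

\begin{lemma}\label{gate}
Let $X$ and $Y$ be adjacent in this tree. There is a point $a\in X$ which lies
in $B_{2\delta}(I(x,y))$ whenever the geodesic from $xK$ to $yK$ crosses the
edge $XY$. Edge stabilizers are finite.
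\end{lemma}

\begin{proof}
Choose $x_0\in X$ and $y_0\in Y$. The side $[x_0,y_0]$ has $\cS_0$--marks in
$X$, for example the center of $(x_0,x_0,y_0)$. Let $a$ be one whose cut is as
far from $x_0$ as possible.

By symmetry of intervals we may assume that the geodesic from $xK$ to $yK$
meets $X$ before $Y$. Then $I(x_0,x)$ misses $Y$, and $I(y,y_0)$ misses $X$.
The center of $(x_0,x,y_0)$ lies in $I(x_0,x)$ and in
$I(x_0,y_0)\subset X\cup Y$, so it lies in $X$. Therefore the cut of $a$ is
between the central cut and $y_0$. By Theorem~\ref{thin}, $a$ is within
$\delta$ of $I(x,y_0)$, and so within $2\delta$ of $I(x,y)\cup I(y,y_0)$. Since
$B_{2\delta}(a)\subset X$, it is within $2\delta$ of $I(x,y)$.

If $g$ stabilizes the edge, take $x=gx_0$ and $y=gy_0$. Then $g\inv a$ lies in
the finite set $B_{2\delta}(I(x_0,y_0))$.
\end{proof}

\section{Word Problems}\label{wordproblems}

We keep the notation of Section~\ref{geometry} for one more theorem. When $G$
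is not finitely generated, there are too many edges for the grammar to tell
apart. We use this to hide arbitrary words in the generators of $K$ inside
words of $L$.

\begin{theorem}\label{dichotomy}
If $G$ is not finitely generated, then $K$ is virtually free.
\end{theorem}

\begin{proof}
Choose a homomorphism $\theta$ from $\Si^*$ to a finite monoid as follows. For
each $(P,Q)\in\cS_0$ with words in $L$, the words occurring in $P$ are to form
a union of fibers of $\theta$. A state is a non--empty subset of $\Si^*\times G$
of the form
\[
U=\set{(p,ge)\mid(p,g)\in P,\ \theta(p)=\nu},
\]
where $(P,Q)$ is such a splitting, $\nu$ is in the finite monoid, and
$e\in B_{f(2\delta)}(1)$. There are finitely many states. For $g\in G$ write
$U\xrightarrow{g}U'$ if $U\cdot(v,g)\subset U'$ for some $v\in\Si^*$, the
product being taken in the monoid $\Si^*\times G$. Arrows compose, with their
labels multiplied.

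The group $G$ is generated by $K$ and the elements $t$ for which $tK$ is
adjacent to $K$. Hence these elements fill infinitely many double cosets $KtK$.
For one of them, $Kt_0K$, apply Lemma~\ref{gate} to both ends of the edge from
$K$ to $t_0K$, obtaining $a\in K$ and $b\in t_0K$. The representative
$t=a\inv b$ then has the following property. Whenever the geodesic from $xK$ to
$yK$ crosses an edge from $hK$ to $htK$, both $h$ and $ht$ are within $2\delta$
of $I(x,y)$. Choose such a representative in each double coset. As there are
finitely many states, we can fix two of them, $t$ and $t'$, with
$KtK\ne Kt'K$ and
\begin{equation}\label{color}
U\xrightarrow{t}U'\quad\text{if and only if}\quad U\xrightarrow{t'}U'
\end{equation}
for all states $U,U'$.

We claim that every word $k_1\cdots k_n$ over $A$ labels a sequence of arrows
between states. Define
\[
h_0=1,\qquad h_{2i+1}=h_{2i}t,\qquad h_{2i+2}=h_{2i+1}t'^{\,-1}k_{i+1},
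\qquad g=h_{2n}.
\]
The cosets $h_iK$ form a path in the tree. It does not backtrack, because
$tt'^{\,-1}\notin K$ and $t'^{\,-1}kt\notin K$ for $k\in K$. So it is the
geodesic from $K$ to $gK$, and every $h_i$ is within $2\delta$ of $I(1,g)$. The
center $m_i$ of the triangle $(1,h_i,g)$ is within $f(2\delta)$ of $h_i$, and in
particular lies in $h_iK$. Let $w_g=p_iq_i$ be the central cut of $[1,g]$ in
this triangle, and let $(P_i,Q_i)\in\cS_0$ satisfy $(p_i,m_i)\in P_i$ and
$(q_i,m_i\inv g)\in Q_i$.

The word $p_i$ is a prefix of $p_{i+1}$. Otherwise
Theorem~\ref{thin}(\ref{i1}) would put $m_{i+1}$ within $\delta$ of $I(1,h_i)$,
whereas $h_{i+1}K$ is not on the geodesic from $K$ to $h_iK$. Write
$p_{i+1}=p_iv$, so that $q_i=vq_{i+1}$. Let $U_i$ be the state determined by
$P_i$, $\theta(p_i)$ and $e_i=m_i\inv h_i$. Suppose $(p,\gamma)\in P_i$ and
$\theta(p)=\theta(p_i)$. Then $\theta(pv)=\theta(p_{i+1})$, so
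$(pv,\gamma')\in P_{i+1}$ for some $\gamma'$. Evaluating $pq_i=pvq_{i+1}$ by
the two splittings gives $\gamma m_i\inv=\gamma'm_{i+1}\inv$. Hence
$\gamma'e_{i+1}=\gamma e_i\,h_i\inv h_{i+1}$, which shows that
$U_i\cdot(v,h_i\inv h_{i+1})\subset U_{i+1}$. We now have
\[
U_{2i}\xrightarrow{\ t\ }U_{2i+1}\xrightarrow{t'^{\,-1}k_{i+1}}U_{2i+2}.
\]
By (\ref{color}) we may replace $t$ by $t'$. Composing gives
$U_{2i}\xrightarrow{k_{i+1}}U_{2i+2}$, as claimed.

Form a finite automaton on the states. For each arrow $U\xrightarrow{k}U'$ with
$k\in A$, give it one edge labeled $(k,v)$, where $U\cdot(v,k)\subset U'$. For
each state $U$ fix $(p_U,g_U)\in U$. From the splitting which defines $U$
obtain also a word $q_U$ and an element $h_U$ with $\pi(pq_U)=\gamma h_U$ for
all $(p,\gamma)\in U$. If a path from $U$ to $U'$ has label
$(k_1\cdots k_n,v)$, then
\[
\pi(p_Uvq_{U'})=g_U\,k_1\cdots k_n\,h_{U'}.
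\]
By the claim, $k_1\cdots k_n=1$ if and only if there is such a path, for some
$U$ and $U'$, with $p_Uvq_{U'}\in\pi\inv(g_Uh_{U'})$. Each fiber of $\pi$ in $L$
is context--free, as we see by fixing two entries of $T$. Thus the words over
$A$ representing $1$ form a finite union of images of context--free languages
under rational transductions. It follows that $K$ is virtually free.
\end{proof}

For the converse we need generators adapted to the tree. The next lemma is the
normal form theorem of Bass--Serre theory, with the stable letters sorted into
finitely many types.

\begin{lemma}\label{normal}
Let a countable group $G$ act on a tree with one orbit of vertices, finite edge
stabilizers, and finitely generated virtually free vertex stabilizer $K$. There
are a finite set $J$ with an involution $j\mapsto j'$, finite subgroups $C_j$
of $K$, maps $\psi_j:C_{j'}\to C_j$, initial segments $N_j=N_{j'}$ of the
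positive integers (finite or infinite), and elements $t_{j,n}$ for $n\in N_j$,
with the following properties. The $t_{j,n}$ and $K$ generate $G$ as a monoid,
and
\begin{equation}\label{pinch}
t_{j,n}\,k\,t_{j',n}=\psi_j(k)\qquad(k\in C_{j'}).
\end{equation}
A product $k_0t_{j_1,n_1}k_1\cdots t_{j_l,n_l}k_l$ with $l\ge1$ and $k_i\in K$
lies outside $K$ unless it has a factor of the form on the left of
$(\ref{pinch})$.
\end{lemma}

\begin{proof}
Let $K$ stabilize $o$. For an orbit $\lambda$ of oriented edges, let $\lambda'$
be the reverse orbit. Choose $e_\lambda\in\lambda$ starting at $o$, with
stabilizer $C_\lambda$ in a fixed finite set of representatives for the
conjugacy classes of finite subgroups of $K$. Choose $t_\lambda$ taking the
reverse of $e_{\lambda'}$ to $e_\lambda$, with $t_{\lambda'}=t_\lambda\inv$ if
$\lambda'\ne\lambda$. Then $\psi_\lambda(k)=t_\lambda kt_{\lambda'}$ maps
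$C_{\lambda'}$ onto $C_\lambda$.

Every neighbor of $o$ has the form $kt_\lambda o$, which gives generation. A
product $k_0t_{\lambda_1}k_1\cdots t_{\lambda_l}k_l$ describes a path of length
$l$ from $o$. This path backtracks exactly when $\lambda_{i+1}=\lambda_i'$ and
$k_i\in C_{\lambda_i'}$ for some $i$.

There are finitely many possibilities for $(\psi_\lambda,\psi_{\lambda'})$.
Order each pair $\set{\lambda,\lambda'}$, sort the pairs according to these
maps and to whether $\lambda=\lambda'$, and number the members of each class.
This renames $\lambda,\lambda'$ as $(j,n),(j',n)$.
\end{proof}

We shall spell the infinitely many $t_{j,n}$ with finitely many letters. The
idea of obtaining an infinitely generated group of units in this way comes
from~\cite{NB1}.

\begin{theorem}\label{realize}
Every group $G$ as in Lemma~\ref{normal} is the group of units of a finitely
generated monoid with context--free word problem.
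\end{theorem}

\begin{proof}
Let $\Delta$ consist of new letters $a$, $c$ and $b_j$ for $j\in J$. Define a
monoid $M$ by the infinite alphabet $(G\setminus\set1)\cup\Delta$ and two kinds
of rules. The first replaces two adjacent elements of $G$ by their product, or
by $\e$ if the product is $1$. The second is $b_ja^nc\to t_{j,n}$ for
$n\in N_j$. The rules reduce length. Lefthand sides overlap only when both are
of the first kind, and those overlaps resolve by associativity. So each element
of $M$ has a unique irreducible word, and $G$ embeds in $M$.

Let $w$ be an irreducible word containing a letter of $\Delta$. If $w$ contains
some $b_j$, then the suffix starting there survives every rewriting of any word
$vw$, because $b_j$ occurs in lefthand sides only as the first letter. If $w$
contains no $b_j$, then the prefix ending at its first letter from $\Delta$
survives every rewriting of $wv$. In neither case is $w$ a unit. Thus the group
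of units is $G$.

Choose a finite generating set $A\subset K\setminus\set1$ which is closed under
inverse and contains every $C_j\setminus\set1$. We write the identity of $K$ as
$\e$. The monoid $M$ is generated by $\Si=A\cup\Delta$. Let $Z$ be the regular
language $A\cup\set{b_ja^nc\mid j\in J,\ n\in N_j}$, and let $W$ be the set of
words in $Z^*$ representing $1$. Consider the rules $w\to k$, where $w\in A^*$
represents $k\in A\cup\set\e$ and $\abs w>\abs k$, together with
\[
b_ja^nc\;k\;b_{j'}a^nc\to\psi_j(k)\qquad(n\in N_j,\ k\in C_{j'}).
\]
They preserve $Z^*$ and values in $G$. By Lemma~\ref{normal} they reduce every
word of $W$ to $\e$. Since $K$ is virtually free, Theorem~\ref{ancestors}
applies and shows that $W$ is context--free.

Next let $E_0$ consist of the words $y\#z^r$ with $y,z\in Z^*$ equal in $G$. A
rational transduction converts $y\#z^r$ to $y$ followed by a word for the
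inverse of $z$. It deletes $\#$, and after that point replaces each $k\in A$ by
$k\inv$ and each $ca^nb_j$ by $b_{j'}a^nc\,\psi_j(1)\inv$. As $E_0$ is the
inverse image of $W$, it is context--free. In a grammar for $E_0$ with start
symbol $S$, replace $\#$ by a nonterminal $H$ with productions $H\to\#$ and
$H\to xSx$ for $x\in\Delta$. The new grammar generates the language $E_1$ of
all words
\[
y_0x_1y_1\cdots x_ly_l\ \#\ (z_0x_1z_1\cdots x_lz_l)^r
\qquad(x_i\in\Delta,\ y_i\#z_i^r\in E_0).
\]

Given $u\in\Si^*$, delete non--empty subwords belonging to $W$ for as long as
possible. Occurrences of words of $Z$ never overlap. So the result is
$y_0x_1y_1\cdots x_ly_l$, where $y_i\in Z^*$ and the $x_i\in\Delta$ are the
letters lying in no such occurrence. Each non--empty $y_i$ is non--trivial in
$G$, and replacing it by its value yields the irreducible word for $u$. It
follows that $u$ and $v$ are equal in $M$ if and only if $u\#v^r$ can be
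reduced to a word of $E_1$ by deleting words of $W$ before the $\#$ and their
reverses after it. Write the part after $\#$ in a disjoint copy of $\Si$, and
apply Theorem~\ref{ancestors} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{schutz}, (\ref{m3}) implies (\ref{m4}). Assume (\ref{m4}). If
$G$ is finitely generated, then $G=K$ is hyperbolic by Theorem~\ref{K}.
Otherwise Lemmas~\ref{tree} and~\ref{gate} and Theorem~\ref{dichotomy} provide
an action to which Lemma~\ref{blowup} applies. This proves (\ref{m5}) and the
last assertion. Finally assume (\ref{m5}). A hyperbolic group is its own group
of units, and in the other case Lemma~\ref{blowup} and Theorem~\ref{realize}
give (\ref{m1}).
\end{proof}

\section{Subgroups and Free Products}

\begin{corollary}\label{embed}
A maximal subgroup of a word hyperbolic semigroup is hyperbolic if it is
finitely generated, and otherwise embeds in a finitely generated virtually free
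group. A group embeds in a word hyperbolic semigroup if and only if it embeds
in a hyperbolic group.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} we need only embed a group $G$ as in Lemma~\ref{normal}
in a finitely generated virtually free group. Let $G_1$ be generated by $K$ and
the $t_{j,1}$. By Lemma~\ref{blowup} it acts on a tree with finite vertex
stabilizers. Being finitely generated, it has an invariant subtree with
finitely many orbits of edges, and so it is virtually free. The same is then
true of the multiple HNN extension of $G_1$ with stable letters $s_j$, $j\in J$,
where $s_j$ commutes with $C_j$.

By Lemma~\ref{normal} the relations of $K$ and (\ref{pinch}) define $G$. They
are respected by the map which fixes $K$ and sends $t_{j,n}$ to
$s_j^nt_{j,1}s_{j'}^{-n}$. Take a product as in that lemma with no factor of
the form (\ref{pinch}). In its image consider a factor $s_{j'}^{-n}ks_i^m$. If
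$i=j'$ and $k\in C_i$, then $m\ne n$, and we rewrite the factor as
$ks_i^{m-n}$. Since no $t_{j,1}$ lies in $K$, the resulting word is reduced in
the HNN extension, and it contains a stable letter. By Britton's Lemma it is
non--trivial. Thus the map is injective.
\end{proof}

In particular no word hyperbolic semigroup contains $\mathbb Z^2$. We also
obtain a complete form of the answer given in~\cite{NB1} to a question
of~\cite{BCP} about groups of units.

\begin{corollary}
The maximal subgroups of finitely generated semigroups with context--free word
problem are exactly the countable groups which act on a tree with finite vertex
stabilizers and finitely many orbits of vertices.
\end{corollary}

\begin{proof}
All these groups occur, by Lemma~\ref{blowup} and Theorem~\ref{realize}.
Conversely a finitely generated subgroup of such a semigroup has context--free
word problem \cite[Theorems~5.2 and~5.3]{DG}, so it is virtually free and has
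an action of the required kind. The remaining maximal subgroups are covered by
Theorem~\ref{main}.
\end{proof}

\begin{example}
A torsion--free group acting on a tree with finite vertex stabilizers acts
freely and without inversions. Hence the torsion--free maximal subgroups of
word hyperbolic semigroups are the torsion--free hyperbolic groups and the free
group of countably infinite rank.
\end{example}

\begin{example}\label{involutions}
The free product of a countable infinity of groups of order $2$ acts simply
transitively on the vertices of a tree. The monoid which Theorem~\ref{realize}
builds for it is
\[
M=\langle a,b,c\mid (ba^nc)^2=1,\ n\ge1\rangle.
\]
On the other hand the free product of infinitely many groups of order $3$ is
not a maximal subgroup of any word hyperbolic semigroup. It is not finitely
generated, and it has infinitely many conjugacy classes of elements of order
$3$. Each such element fixes a vertex in any action on a tree, so there is no
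action as in Theorem~\ref{main}.
\end{example}

The monoid free product of two word hyperbolic monoids is word hyperbolic if
both have structures in which only the empty word represents the identity
\cite[Theorem~B]{NB2}. Some hypothesis of this kind is necessary.

\begin{corollary}
Let $M$ be the word hyperbolic monoid of Example~\ref{involutions}, and let
$\Gamma$ be a hyperbolic group which is not virtually free, such as the
fundamental group of a closed surface of genus two. The monoid free product
$M*\Gamma$ is not word hyperbolic.
\end{corollary}

\begin{proof}
The product of two reduced alternating words in $M*\Gamma$ is $1$ only if their
syllables cancel in pairs. So every syllable of a unit is both right and left
invertible, and the group of units is the free product of $\Gamma$ with the
group of units of $M$. This group is not finitely generated, and since it
contains $\Gamma$ it is not virtually free. Apply Corollary~\ref{embed}.
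\end{proof}

\begin{question}
Which pairs of word hyperbolic monoids have a word hyperbolic monoid free
product?
\end{question}

\end{document}
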